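\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Tone}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rs}{r_{\star}}
\newcommand{\Bs}{B_{\star}}
\newcommand{\Ss}{S_{\star}}
\newcommand{\Ks}{K_{\star}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title[ASD breakdown, convergence, and thresholds]{On breakdown, convergence, and area thresholds for the axisymmetric surface diffusion flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic solutions of the axisymmetric surface diffusion flow (ASD) with initial profiles of arbitrary size and slope. We prove that curvature can blow up in finite time only through pinch--off, which confirms a conjecture of LeCrone and Simonett in its geometric form. The only other way for a solution to end is that its profile converges smoothly to a curve with a vertical tangent. The proof rests on a weighted bending energy that is monotone for all periodic graphs under curve diffusion. Further, we show that every global solution either converges to a single equilibrium or pinches off at infinite time. We then replace the local stability and instability theorems for cylinders by a dichotomy below an explicit area threshold, including the critical radius, and we prove stability under perturbations of arbitrarily large slope, subject to a scale--invariant condition with optimal constant.
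\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the behavior of the axisymmetric surface diffusion flow (ASD) far from equilibrium. LeCrone and Simonett \cite{LS13} developed the local theory and conjectured that a solution cannot become singular without pinching off. We settle this question and use the answer to give non--perturbative versions of their stability and instability theorems. We first recall what is known, then describe the results.

\subsection{The Surface Diffusion Flow}

The law $V=\Delta_\Gamma\cH$, introduced by Mullins \cite{Mu57}, moves a surface $\Gamma$ with normal velocity equal to the surface Laplacian of its mean curvature. It conserves volume and dissipates area. It is of fourth order and has no comparison principle.

The available stability theorems are perturbative. It is shown in \cite[Theorems 4.9 and 5.1]{LS13} that the cylinder of radius $\rs$ is exponentially stable under small $2\pi$--periodic axisymmetric perturbations of class $h^{2+\alpha}$ if $\rs>1$, and unstable if $\rs<1$. The symmetry assumption was removed in \cite{LS16}, and the regularity was lowered to $h^{1+\alpha}$ in \cite{LS20}. Strictly stable periodic surfaces are treated in \cite{AFJM19,DDKK24}, and entire graphs of small Lipschitz constant in \cite{KL12}. In all of these results the perturbation has small slope. Computations of Bernoff, Bertozzi and Witelski \cite{BBW98} suggest a global picture, in which the stable manifold of an unduloid separates relaxation to the cylinder from pinch--off.

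As for singularities, Wheeler \cite{Wh26} recently constructed closed surfaces of revolution that pinch off in finite time. General blow--up criteria are formulated in terms of concentration of curvature, see \cite{Ch03,DKS02} for curves and \cite{Wh12} for surfaces. They do not exclude concentration away from the axis. Rybka and Wheeler \cite{RW24} prove rigidity of several kinds of graphical solitons in the plane. On the other hand, Elliott and Maier-Paape \cite{EMP01} showed that a planar graph may cease to be a graph while remaining smooth. The conjecture of \cite{LS13} must therefore be read as a statement about curvature.

\subsection{Axisymmetric Surface Diffusion (ASD)}

Let $\Tone:=\R/2\pi\mathbb Z$. By a \emph{profile} we mean a positive function on $\Tone$ of class $C^2$ at least. The surface $\Gamma(r)$ obtained by rotating its graph about the $x$--axis moves by surface diffusion if
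\begin{equation}\label{ASD}
r_t=\frac1r\,\partial_x\Big[\frac{r}{\sqrt{1+r_x^2}}\,\partial_x\cH(r)\Big],\qquad
\cH(r)=\frac1{r\sqrt{1+r_x^2}}-\frac{r_{xx}}{(1+r_x^2)^{3/2}} .
\end{equation}
We use the following result, in which $h^{2+\alpha}$, $0<\alpha<1$, is the little--H\"older space.

\begin{prop}[{\cite[Propositions 2.2--2.4]{LS13}}]\label{Prop:Local}
Every profile $r_0\in h^{2+\alpha}(\Tone)$ generates a unique maximal solution $r\in C([0,t^+),h^{2+\alpha}(\Tone))$ of \eqref{ASD} in the class of continuous maximal regularity. It is real analytic in $(t,x)$ for $t>0$. If $r$ remains bounded in $C^5(\Tone)$ and bounded away from zero as $t\uparrow t^+$, then $t^+=\infty$.
\end{prop}

A \emph{solution} will always be such a maximal solution, and we write $m(t):=\min r(t)$. The \emph{mean radius} $\rs$ and the \emph{area} $S$ of a profile are given by
\[
\rs^2:=\frac1{2\pi}\int_\Tone r^2\,dx,\qquad S(r):=\int_\Tone r\sqrt{1+r_x^2}\,dx .
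\]
Along solutions $\rs$ is constant and $S$ is nonincreasing. We say that a solution \emph{pinches off} if $m(t)\to0$ as $t\uparrow t^+\le\infty$. We say that it \emph{overturns} if $t^+<\infty$, $\inf m>0$, and the profile curves converge smoothly, as $t\uparrow t^+$, to an embedded periodic curve with a vertical tangent.

Our main results are the following.
\begin{itemize}
\item[(a)] Every solution either converges to an equilibrium, pinches off, or overturns (Theorems~\ref{Thm:Breakdown} and~\ref{Thm:Global}). In particular, pinch--off is the only curvature singularity of \eqref{ASD}.
\item[(b)] There is an explicit area threshold $\Ss$, below which the ratio $\min r_0/\max r_0$ decides between convergence to the cylinder and pinch--off, unless the solution overturns (Theorem~\ref{Thm:Threshold}). For $\rs\le1$, every profile with less area than the cylinder pinches off or overturns.
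\item[(c)] Cylinders with $\rs>1$ attract a class of perturbations whose slopes need not be small, and the constant defining this class is optimal (Theorem~\ref{Thm:Steep}).
\end{itemize}

In Section~\ref{Sec:Continuation} we construct a bending energy, weighted by a function of the tangent angle, which controls the curvature right up to a vertical tangent. This is the main new ingredient. In Section~\ref{Sec:Equilibria} we compare the equilibria of a given volume and prove a lower bound for the area. Section~\ref{Sec:Global} deals with global solutions, and Section~\ref{Sec:Stability} with cylinders. Two estimates of a standard type are proved in an appendix.

Overturning does occur, even arbitrarily close to a stable cylinder in area, so it cannot be dropped from (a) or (b). We do not determine whether a given perturbation of a thin cylinder pinches off or overturns. Nor do we prove that the pinch--off in (b) takes place in finite time, although we show that it is otherwise faster than any exponential along a sequence of times.

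\subsection{Evolution in Arc Length}

Let $s$ be arc length on the profile curve and $\theta:=\arctan r_x\in(-\pi/2,\pi/2)$. Set $k:=\theta_s$ and $\kappa:=\cos\theta/r$, so that $\cH=\kappa-k$. Integrals without limits extend over one period, and $\|\cdot\|$ is the norm of $L_2(ds)$. The normal velocity is $V=r^{-1}(r\cH_s)_s$. Since $\kappa_s=-(k+\kappa)\sin\theta/r$, we have
\begin{equation}\label{Eqn:V}
V=-k_{ss}+R,\qquad R:=-\frac{2\sin\theta}{r}\,k_s+\Big(\frac{\sin^2\theta}{r^2}-\kappa k\Big)(k+\kappa).
\end{equation}
When acting on geometric quantities, $\partial_t$ denotes the derivative along normal trajectories. Then
\begin{equation}\label{Eqn:Evolution}
\partial_tr=V\cos\theta,\quad \partial_t\theta=V_s,\quad \partial_t\,ds=-kV\,ds,\quad
\partial_t\partial_s=\partial_s\partial_t+kV\partial_s .
\end{equation}
We also use the \emph{excess length} and the \emph{dissipation},
\[
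\Lambda:=\int(1-\cos\theta)\,ds=\int ds-2\pi,\qquad D:=\int r\cH_s^2\,ds .
\]
Along solutions $\frac{d}{dt}S=-D$. For every profile,
\begin{equation}\label{Eqn:Basic}
2\pi+\Lambda\le S/\min r,\qquad \rs^2\le\max r^2\le\rs^2+S .
\end{equation}

\section{Continuation of Solutions}\label{Sec:Continuation}

\subsection{A Weighted Bending Energy}

Our weight comes from a traveling wave of the curve diffusion flow $V=-k_{ss}$. An arc with $k^2=f(\theta)$ translates vertically at unit speed if $f''=-2\cos\theta/\sqrt f$. Such waves have been studied in the angle variable, see \cite{KK18}. The idea of building Lyapunov functionals from special solutions goes back, for second--order equations, to Zelenyak \cite{Ze68}. We need the wave whose curvature vanishes exactly where its tangent becomes vertical.

\begin{lemma}\label{Lem:Weight}
There is a smooth even function $g:(-\pi/2,\pi/2)\to[5/4,9/4]$ with $|g'|\le1$ such that $f:=g\cos\theta$ satisfies $f''=-2\cos\theta/\sqrt f$.
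\end{lemma}

\begin{proof}
The even continuous functions from $(-\pi/2,\pi/2)$ to $[5/4,9/4]$ form a complete metric space for the distance $\sup|\log(g_1/g_2)|$. On this space define
\[
(Tg)(\theta):=\frac2{\cos\theta}\int_{|\theta|}^{\pi/2}\int_0^\phi\Big(\frac{\cos\psi}{g(\psi)}\Big)^{1/2}d\psi\,d\phi .
\]
For $0\le\phi\le\pi/2$ we have
\[
\sin\phi\le\int_0^\phi\sqrt{\cos\psi}\,d\psi\le\sqrt{\phi\sin\phi}\le\sqrt{\pi/2}\,\sin\phi .
\]
Hence $4/3\le Tg\le\sqrt{8\pi/5}<9/4$. Since $T$ reverses order and is homogeneous of degree $-1/2$, it is a contraction with constant $1/2$. Let $g$ be its fixed point. Then $f$ solves the stated equation, is smooth, and has bounded derivative.

With $z:=\sqrt{\cos\theta}\in(0,1]$ we have $-(f''+f)=2g^{-1/2}z-gz^2$. This expression is at most $g^{-2}<1$. By concavity in $z$ it is at least $\min\{0,2g^{-1/2}-g\}\ge4/3-9/4>-1$. The function $g'\cos^2\theta=f'\cos\theta+f\sin\theta$ tends to $0$ at $\pi/2$ and has derivative $(f''+f)\cos\theta$. Therefore $|g'|\cos^2\theta\le1-\sin\theta\le\cos^2\theta$ on $[0,\pi/2)$.
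\end{proof}

Let $w:=1/g=\cos\theta/f$. This function is Lipschitz and satisfies $4/9\le w\le4/5$. We define
\[
Q:=\int w(\theta)\,k^2\,ds .
\]

\begin{prop}[Monotonicity]\label{Prop:Monotone}
Every solution satisfies $\frac{d}{dt}Q\le\int wR^2\,ds$ for $0<t<t^+$.
\end{prop}

\begin{proof}
By \eqref{Eqn:Evolution} we have $\partial_tk=V_{ss}+k^2V$, and integration by parts gives
\[
\frac{d}{dt}Q=\int VE\,ds,\qquad E:=2wk_{ss}+4w'kk_s+(w''+w)k^3 .
\]
As $RE\le E^2/(4w)+wR^2$, it suffices by \eqref{Eqn:V} to prove
\begin{equation}\label{Eqn:Key}
\int k_{ss}E\,ds\ge\int\frac{E^2}{4w}\,ds .
\end{equation}
Put
\[
q:=\frac{k}{\sqrt f},\qquad \xi:=\sqrt f\,q_s=k_s-\frac{f'}{2f}k^2,\qquad N:=2w\xi\cos\theta .
\]
From $wf=\cos\theta$ we get $f'/f=-\tan\theta-w'/w$, so that
\[
N=2wk_s\cos\theta+(w'\cos\theta+w\sin\theta)k^2,\qquad N_s=E\cos\theta .
\]
Moreover, $(wf)''+wf=0$ and the equation for $f$ yield
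\[
\frac{w''+w}{2w}=-\frac{w'f'}{wf}+\frac{\cos\theta}{f^{3/2}},\qquad\text{whence}\qquad
k_{ss}=\frac E{2w}-\frac{2w'}{w}k\xi-q^3\cos\theta .
\]
Multiply the last identity by $E$ and integrate. Its final term contributes
\[
-\int q^3N_s\,ds=3\int q^2q_sN\,ds=\int\frac{6w^2}{\sqrt f}\,k^2\xi^2\,ds .
\]
Completing the square, we arrive at
\[
\int k_{ss}E\,ds=\int\Big[\frac{E^2}{4w}+\frac{(E-4w'k\xi)^2}{4w}
+\Big(\frac{6w^2}{\sqrt f}-\frac{4w'^2}{w}\Big)k^2\xi^2\Big]ds .
\]
By Lemma~\ref{Lem:Weight}, $4w'^2/w=4g'^2g^{-3}\le4g^{-3}$, whereas $6w^2/\sqrt f\ge6g^{-5/2}\ge6g^{-3}$. This proves \eqref{Eqn:Key}.
\end{proof}

\begin{remark}
For the planar curve diffusion flow one has $R=0$. Thus $Q$ is a Lyapunov functional for that flow on all smooth periodic graphs, whatever their slope.
\end{remark}

\subsection{A Priori Estimates}

\begin{prop}\label{Prop:Apriori}
For each $\delta>0$ there is $C=C(\delta)$ with the following property. If a solution satisfies $m\ge\delta$ on $[t_0,t]$, where $0<t-t_0\le1$, then
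\begin{align}
\Lambda(t)+\frac12\int_{t_0}^t\|k_s\|^2\,dt'&\le e^{C(t-t_0)}\Lambda(t_0),\label{Eqn:A1}\\
Q(t)&\le Q(t_0)+C\Lambda(t_0),\label{Eqn:A2}\\
Q(t)&\le C\Lambda(t_0)\,(t-t_0)^{-1/2}.\label{Eqn:A3}
\end{align}
\end{prop}

\begin{proof}
Since $|\theta|<\pi/2$, we have $\|\theta\|^2\le C\Lambda$. The identities $\int k^2ds=-\int\theta k_s\,ds$ and $\int k^4ds=-3\int\theta k^2k_s\,ds$ give
\begin{equation}\label{Eqn:Interp}
\|k\|^2\le C\Lambda^{1/2}\|k_s\|,\qquad \|k^2\|\le\tfrac{3\pi}2\|k_s\| .
\end{equation}
By \eqref{Eqn:V}, $|R|\le C(|k_s|+k^2+|k|+\theta^2)$, and so
\begin{equation}\label{Eqn:R}
\|R\|\le C\big(\|k_s\|+\Lambda^{1/2}\big).
\end{equation}
Young's inequality now shows that
\[
\frac{d}{dt}\Lambda=-\int kV\,ds=-\|k_s\|^2-\int kR\,ds\le-\frac12\|k_s\|^2+C\Lambda ,
\]
which implies \eqref{Eqn:A1}. Proposition~\ref{Prop:Monotone}, \eqref{Eqn:R} and \eqref{Eqn:A1} give \eqref{Eqn:A2}. By \eqref{Eqn:Interp} and \eqref{Eqn:A1}, $\int_{t_0}^tQ\,dt'\le C\Lambda(t_0)(t-t_0)^{1/2}$. Applying \eqref{Eqn:A2} from a time at which $Q$ does not exceed its average, we obtain \eqref{Eqn:A3}.
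\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{Lem:Higher}
Suppose that a solution is smooth on $[t_0,t_1)$ and satisfies $m\ge\delta$ and $\Lambda+Q\le M$ there. Then, for every $n\ge2$,
\[
\|\partial_s^n\theta(t)\|\le\max\big\{\|\partial_s^n\theta(t_0)\|,\,C(n,\delta,M)\big\},\qquad t_0\le t<t_1 .
\]
\end{lemma}

We also need to know that the minimal radius cannot drop abruptly, however large the curvature is.

\begin{lemma}\label{Lem:Neck}
Given $\delta\in(0,1]$ and $S_0>0$, there is $\tau\in(0,1]$ such that every solution with $S(r(t_0))\le S_0$ and $m(t_0)\ge2\delta$ satisfies $m>\delta$ on $[t_0,t_0+\tau]\cap[0,t^+)$.
\end{lemma}

\begin{proof}
Let $\zeta(r):=(2\delta-r)_+^3$ and $Z:=\int\zeta(r)\,ds$, so that $Z(t_0)=0$. With $\Phi:=\zeta'\cos\theta-\zeta k$ we have
\[
\frac{d}{dt}Z=\int\Phi V\,ds=\int(\Phi_sk_s+\Phi R)\,ds,\qquad
\Phi_s=\zeta''\sin\theta\cos\theta-2\zeta'k\sin\theta-\zeta k_s .
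\]
As long as $m\ge\delta$, the length is at most $S_0/\delta$. Discarding $-\zeta k_s^2$ and using \eqref{Eqn:Interp} and \eqref{Eqn:R}, we find
\[
\frac{d}{dt}Z\le C(1+\|k\|)(1+\|k_s\|)\le C\big(1+\|k_s\|^{3/2}\big).
\]
By \eqref{Eqn:A1} and H\"older's inequality, $Z(t)\le C(t-t_0)^{1/4}$ for $t-t_0\le1$, where $C=C(\delta,S_0)$. But if $m(t)=\delta$, then $|r_s|\le1$ gives $Z(t)\ge2\int_0^\delta(\delta-s)^3ds=\delta^4/2$.
\end{proof}

\subsection{Breakdown in Finite Time}

\begin{thm}[Singularities Are Pinch--Offs]\label{Thm:Breakdown}
A solution with $t^+<\infty$ either pinches off or overturns. In particular:
\begin{itemize}
\item[(a)] the curvature of $\Gamma(r(t))$ is unbounded as $t\uparrow t^+<\infty$ if and only if $m(t)\to0$;
\item[(b)] every solution with $\limsup_{t\uparrow t^+}m(t)>0$ and $\liminf_{t\uparrow t^+}\|r_x(t)\|_\infty<\infty$ is global.
\end{itemize}
\end{thm}

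\begin{proof}
Suppose $t^+<\infty$ and $\limsup m>2\delta$ for some $\delta\in(0,1]$. Take $\tau$ from Lemma~\ref{Lem:Neck} and choose $t_0>\max\{0,t^+-\tau\}$ with $m(t_0)\ge2\delta$. Then $m>\delta$ on $[t_0,t^+)$. Proposition~\ref{Prop:Apriori} bounds $\Lambda$ and $Q$ on this interval, and Lemma~\ref{Lem:Higher} bounds all arc--length derivatives of $\theta$, hence of $V$. Integrating \eqref{Eqn:Evolution} in time, we see that the normal parametrizations converge smoothly to a regular periodic curve with $r\ge\delta$ and $|\theta|\le\pi/2$.

The limit is embedded. Indeed, $x$ is nondecreasing along it, and on an arc where $x$ is constant we have $\theta\equiv\pi/2$ or $\theta\equiv-\pi/2$, so that $r$ is strictly monotone. If the limit had no vertical tangent, $r(t)$ would remain bounded in $C^5(\Tone)$, contrary to Proposition~\ref{Prop:Local}. Thus the solution overturns.

Assertions (a) and (b) follow, since $\kappa=1/m$ at a minimum of $r$.
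\end{proof}

\section{Equilibria and an Area Barrier}\label{Sec:Equilibria}

The equilibria are the profiles of constant mean curvature. As in Kenmotsu \cite{Ke80}, we use the fact that $\omega:=re^{i\theta}$ satisfies, for every profile, the linear equation
\begin{equation}\label{Eqn:Kenmotsu}
\omega_s=i(1-\cH\omega).
\end{equation}
Writing $\cH=\kappa-(\sin\theta)_x$ and integrating by parts, we also have
\begin{equation}\label{Eqn:Minkowski}
\int\cH r^2\,dx=2S-\int r\cos\theta\,dx>0 .
\end{equation}
An equilibrium therefore has $\cH\equiv h>0$. If $s=0$ is a maximum of $r$, then
\begin{equation}\label{Eqn:Delaunay}
\omega=h^{-1}\big(1+Be^{-ihs}\big)
\end{equation}
with $0\le B<1$. This is a cylinder for $B=0$ and an unduloid otherwise. The limiting case $B=1$ is a chain of touching spheres.

For $h=1$ and $0\le B\le1$, let $\ell$, $\sigma$ and $v$ be the integrals of $dx$, $r\,ds$ and $\frac12r^2dx$ over $0\le s\le2\pi$. Put $F:=(1-B^2)/2$, so that $r\cos\theta=F+r^2/2$. Expanding $(1+Be^{\pm is})^{\pm1/2}$ and using \eqref{Eqn:Minkowski} on one period, we get
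\begin{equation}\label{Eqn:Series}
\sigma=2\pi\sum_{j\ge0}\binom{1/2}{j}^2B^{2j},\qquad
\ell=2\pi\sum_{j\ge0}\binom{1/2}{j}\binom{-1/2}{j}B^{2j},\qquad 3v=2\sigma-F\ell .
\end{equation}
The triple $(\ell,\sigma,v)$ equals $(2\pi,2\pi,\pi)$ at $B=0$ and $(4,8,16/3)$ at $B=1$. Define
\[
W:=\sigma-v-F\ell=\int_0^{2\pi} r\sin^2\theta\,ds=2\int_{1-B}^{1+B}\sqrt{r^2-(F+r^2/2)^2}\,dr .
\]
Differentiating the last integral gives $W'=B\ell$, that is, $\sigma'=v'+F\ell'$. Finally, let
\[
\varrho(B):=2\pi\sqrt{2v/\ell^3},\qquad a(B):=\sigma/\sqrt{2v\ell},\qquad r_c:=\pi\sqrt{2/3}.
\]
The next lemma describes the familiar branch of unduloids, cf.\ \cite{BBW98}. We include the short proof.

\begin{lemma}\label{Lem:Branch}
We have $\varrho'>0$ and $a'>0$ on $(0,1)$. On $[0,1]$, $\varrho$ increases from $1$ to $r_c$ and $a$ from $1$ to $\sqrt{3/2}$. The equilibria of mean radius $\rs$ are the cylinder, of area $2\pi\rs$, and, for each $n\in\N$ with $1<n\rs<r_c$, the translates of one unduloid of minimal period $2\pi/n$. The latter has $B=\varrho^{-1}(n\rs)$ and area $2\pi\rs\,a(B)$.
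\end{lemma}

\begin{proof}
In \eqref{Eqn:Series} the coefficients with $j\ge1$ are positive for $\sigma$ and negative for $\ell$. Hence $\sigma'>0>\ell'$, $v'>0$ and $\varrho'>0$. Also $\sigma>2\pi>2F\ell$, and $2v-\sigma=(\sigma-2F\ell)/3>0$. Thus
\[
\frac{a'}a=v'\,\frac{2v-\sigma}{2v\sigma}+\ell'\,\frac{2F\ell-\sigma}{2\ell\sigma}>0 .
\]
If $n$ periods of \eqref{Eqn:Delaunay} fill $\Tone$, then
\begin{equation}\label{Eqn:Scaling}
2\pi=n\ell/h,\qquad \pi\rs^2=nv/h^3,\qquad S=n\sigma/h^2 .
\end{equation}
Eliminating $h$ gives $\varrho(B)=n\rs$ and $S=2\pi\rs\,a(B)$.
\end{proof}

We measure the modulation of a profile by
\[
\beta(r):=\frac{\max r-\min r}{\max r+\min r}\in[0,1).
\]
For the equilibrium \eqref{Eqn:Delaunay} we have $\beta=B$. The thresholds are
\begin{equation}\label{Eqn:Thresholds}
(\Bs,\Ss):=\begin{cases}
(0,\ 2\pi\rs),&\rs\le1,\\
\big(\varrho^{-1}(\rs),\ 2\pi\rs\,a(\varrho^{-1}(\rs))\big),&1<\rs<r_c,\\
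\big(1,\ 2(3\pi\rs^2/2)^{2/3}\big),&\rs\ge r_c .
\end{cases}
\end{equation}
So $\Ss$ is the area of the cylinder, of the unduloid of minimal period $2\pi$, or of the sphere with the given volume, respectively. The following bound is a calibration argument of classical type.

\begin{prop}[Area Barrier]\label{Prop:Barrier}
Every profile of mean radius $\rs$ satisfies $S(r)\ge\Sigma(\beta(r))$, where
\[
\Sigma(B):=\min_{h>0}\Big(\pi\rs^2h+\frac{2\pi F(B)}h+\frac{W(B)}{h^2}\Big).
\]
The function $\Sigma$ is continuous on $[0,1]$, strictly increasing on $[0,\Bs]$ and strictly decreasing on $[\Bs,1]$. Moreover, $\Sigma(0)=2\pi\rs$ and $\Sigma(\Bs)=\Ss$.
\end{prop}

\begin{proof}
Let $[r_-,r_+]$ be the range of $r$. Put $B=\beta(r)$, $h=2/(r_-+r_+)$ and $P=F/h+hr^2/2$. Then $r-P=\frac h2(r-r_-)(r_+-r)\ge0$, and the Cauchy--Schwarz inequality gives
\[
r\ge P\cos\theta+\sqrt{r^2-P^2}\,|\sin\theta| .
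\]
Integrate with respect to $s$. As the profile crosses its range at least twice, we obtain $S\ge\pi\rs^2h+2\pi F/h+W/h^2\ge\Sigma(B)$.

The function being minimized is strictly convex in $h$ and tends to infinity as $h\to0$ or $h\to\infty$. If $h(B)$ is its minimizer, then $\Sigma'(B)=B\,(\ell-2\pi h(B))/h(B)^2$ on $(0,1)$. Since $F\ell+2W=v$, its $h$--derivative at $h=\ell/2\pi$ equals $\pi(\rs^2-\varrho(B)^2)$. Hence $\Sigma'(B)$ has the sign of $\rs-\varrho(B)$. If $\varrho(B)=\rs$, then $h(B)=\ell/2\pi$ and $\Sigma(B)=\sigma/h(B)^2=2\pi\rs\,a(B)$. The values $\Sigma(0)$ and $\Sigma(1)$ follow from $(F,W)=(1/2,0)$ and $(F,W)=(0,8/3)$.
\end{proof}

\section{Convergence of Global Solutions}\label{Sec:Global}

We first identify the limits of profiles with small dissipation.

\begin{lemma}\label{Lem:Compact}
Let $(r_j)$ be smooth profiles of mean radius $\rs$ and bounded area, with $D(r_j)\to0$. Then one of the following holds along a subsequence.
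\begin{itemize}
\item[(a)] Suitable translates of $r_j$ converge in $C^2(\Tone)$ to an equilibrium.
\item[(b)] $\min r_j\to0$, and $\rs\le r_c$.
\end{itemize}
If, in case {\rm(b)}, also $D(r_j)\,|\log\min r_j|\to0$, then $r_c/\rs\in\N$ and $S(r_j)\to2\pi\rs\sqrt{3/2}$.
\end{lemma}

\begin{proof}
{\bf (i)} Place a maximum of $r_j$ at $x=s=0$. By \eqref{Eqn:Basic} we may assume that $\max r_j\to b\ge\rs$. On any arc where $r_j\ge\delta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eqn:LocalOsc}
\osc\cH_j\le\big(D(r_j)S(r_j)\big)^{1/2}/\delta\to0 .
\end{equation}
On $|s|\le\rs/2$ we have $r_j\ge\rs/2$, and the integral of $\cH_j=\kappa_j-\partial_s\theta_j$ over this arc is bounded by $2+\pi$. So we may assume that $\cH_j(0)\to h$. Here $h\ge1/b$, because $k_j(0)\le0$.

Let $\omega$ be given by \eqref{Eqn:Delaunay} with $B:=hb-1\ge0$, and let $I\ni0$ be the maximal interval on which $\omega\ne0$. Then $\omega_j\to\omega$ and $\cH_j\to h$ locally uniformly on $I$. Indeed, consider a compact interval containing $0$ on which $|\omega|\ge2\delta$. By \eqref{Eqn:Kenmotsu} and \eqref{Eqn:LocalOsc} the convergence is uniform up to the first points where $r_j=\delta$, so that these points are not reached for large $j$. Since $\operatorname{Re}\omega_j>0$, it follows that $B\le1$.

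If $B<1$, then $I=\R$ and $\operatorname{Re}\omega$ is bounded away from zero, which gives (a). If $B=1$, then $r_j(x)\to\sqrt{b^2-x^2}$ locally uniformly on $(-b,b)$. Hence $\min r_j\to0$, and periodicity forces $b\le\pi$. Consequently
\[
2\pi\rs^2\le\tfrac43b^3+(2\pi-2b)b^2\le\tfrac43\pi^3=2\pi r_c^2 .
\]

{\bf (ii)} For any smooth profile, with $m=\min r$, integration of $(\sin\theta)_s$ and of $(\sin\theta\log(r/m))_s$ over a period yields
\[
\int\frac{\cos^2\theta}r\,ds=\int\cH\,dx,\qquad
\int\frac{\sin^2\theta}r\,ds=\int(\cH-\kappa)\log\frac rm\,dx\le\int\cH\log\frac rm\,dx .
\]
Therefore
\[
(\osc\cH)^2\le D\int\frac{ds}r\le2\pi D\Big(1+\log\frac{\max r}m\Big)\|\cH\|_\infty .
\]
By \eqref{Eqn:Minkowski}, $\|\cH\|_\infty\le\osc\cH+S/(\pi\rs^2)$. Under the additional hypothesis we conclude that $\cH_j\to h$ uniformly on the whole curve.

By \eqref{Eqn:Kenmotsu}, $\omega_j\to\omega$ locally uniformly on $\R$, and $\cos\theta_j\to|\cos(hs/2)|$ almost everywhere. The lengths $L_j$ of one period satisfy $\int_0^{L_j}\cos\theta_j\,ds=2\pi$. They therefore converge to a positive period of $\omega$, say $2\pi n/h$. By dominated convergence, \eqref{Eqn:Scaling} holds in the limit with $B=1$. Thus $n\rs=\varrho(1)=r_c$ and $S(r_j)\to2\pi\rs\,a(1)$.
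\end{proof}

The following inequality of \L ojasiewicz--Simon type, cf.\ \cite{Si83}, is proved in the appendix.

\begin{lemma}\label{Lem:Gradient}
Let $\bar r$ be an equilibrium of mean radius $\rs$, other than a cylinder with $1/\rs\in\N$. There is $C$ such that $|S(r)-S(\bar r)|\le CD(r)$ for all smooth profiles $r$ of mean radius $\rs$ that are sufficiently $C^2$--close to a translate of $\bar r$.
\end{lemma}

\begin{thm}[Global Solutions]\label{Thm:Global}
A solution with $t^+=\infty$ satisfies exactly one of the following.
\begin{itemize}
\item[(a)] It converges in every $C^n(\Tone)$ to an equilibrium. The rate is exponential, except possibly when the limit is a cylinder with $1/\rs\in\N$.
\item[(b)] It pinches off. In this case $\rs\le r_c$, and
\begin{equation}\label{Eqn:Superexp}
\int_0^\infty\frac{dt}{1+|\log m(t)|}<\infty ,
\end{equation}
except possibly when both $r_c/\rs\in\N$ and $S(r(t))\to2\pi\rs\sqrt{3/2}$.
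\end{itemize}
In particular, if $\rs>r_c$, every global solution converges exponentially to the cylinder.
\end{thm}

\begin{proof}
{\bf (i)} Note that $\int_0^\infty D\,dt\le S(r_0)$. Suppose that $m(t)\to0$. Lemma~\ref{Lem:Compact}, applied at times where $D\to0$, gives $\rs\le r_c$. If \eqref{Eqn:Superexp} fails, then $\liminf_{t\to\infty}D\,(1+|\log m|)=0$, and the last part of that lemma leads to the exceptional case.

{\bf (ii)} Suppose now that $\limsup m>0$. By Lemma~\ref{Lem:Branch}, the equilibria of mean radius $\rs$ form finitely many translation orbits. Fix $\delta\in(0,1]$ such that $2\delta$ is less than $\limsup m$ and less than the minimum of each of these equilibria. By Lemma~\ref{Lem:Compact} there is $\eta>0$ such that $m(t)\ge\delta$ and $D(t)\le\eta$ together imply $m(t)\ge2\delta$.

Take $\tau$ from Lemma~\ref{Lem:Neck}, and choose $t_0$ with $m(t_0)\ge2\delta$ and $\int_{t_0}^\infty D\,dt<\eta\tau/2$. Then $m\ge\delta$ on $[t_0,t_0+\tau]$. There is $t_1\in[t_0+\tau/2,t_0+\tau]$ with $D(t_1)\le\eta$, and so $m(t_1)\ge2\delta$. By induction, $m\ge\delta$ on $[t_0,\infty)$.

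Now \eqref{Eqn:Basic}, \eqref{Eqn:A3} and Lemma~\ref{Lem:Higher} bound all arc--length derivatives of $\theta$ on $[t_0+1,\infty)$. In particular $dD/dt$ is bounded, so $D(t)\to0$. By Lemma~\ref{Lem:Compact} and continuity in time, $r(t)$ approaches a single orbit of equilibria in $C^2(\Tone)$. The slopes are then bounded, and $r(t)$ is bounded in every $C^n(\Tone)$ for large $t$. If the orbit is the cylinder, convergence in $C^n$ follows by interpolation.

{\bf (iii)} Unless the orbit is a cylinder with $1/\rs\in\N$, Lemma~\ref{Lem:Gradient} shows that $S(r(t))-S(\bar r)$ decays exponentially, where $\bar r$ is any point of the orbit. Hence so does $\int_t^\infty\sqrt D\,dt'$. Equation \eqref{ASD} reads $\partial_t(r^2/2)=\partial_x(r\cH_s)$ at fixed $x$, and $\int(r\cH_s)^2dx\le D\max r$. Thus $r(t)^2$ converges exponentially in $H^{-1}(\Tone)$, and interpolation gives exponential convergence in every $C^n(\Tone)$.

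For $\rs>r_c$ the cylinder is the only equilibrium, which proves the last claim.
\end{proof}

\section{Stability and Instability of Cylinders in the Large}\label{Sec:Stability}

\subsection{Dynamics Below the Threshold}

The next theorem is a potential--well dichotomy in the spirit of Payne and Sattinger \cite{PS75}. For the second--order volume--preserving mean curvature flow, an area condition preventing pinch--off was given by Athanassenas \cite{At97}.

\begin{thm}[Area Threshold]\label{Thm:Threshold}
Let $r_0\in h^{2+\alpha}(\Tone)$ be a profile of mean radius $\rs$ with $S(r_0)<\Ss$, see \eqref{Eqn:Thresholds}. Then $\beta(r_0)\ne\Bs$, and the following hold.
\begin{itemize}
\item[(a)] If $\beta(r_0)<\Bs$, then $\rs>1$ and $\inf m>0$. The solution either overturns, or is global and converges exponentially in every $C^n(\Tone)$ to the cylinder $\rs$.
\item[(b)] If $\beta(r_0)>\Bs$, then the solution overturns or pinches off. If it is global, it satisfies \eqref{Eqn:Superexp}.
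\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{Prop:Barrier}, $\Sigma(\beta(r(t)))\le S(r_0)<\Sigma(\Bs)$. Hence $\beta(r(t))$ stays on one side of $\Bs$, at a positive distance from it. By Lemma~\ref{Lem:Branch}, every unduloid of mean radius $\rs$ has $\beta\ge\Bs$ and area at least $\Ss$.

In case (a) we have $\Bs>0$, so that $\rs>1$. As $m\ge\rs(1-\beta)/(1+\beta)$, the solution cannot pinch off, and the cylinder is the only possible limit. Now apply Theorems~\ref{Thm:Breakdown} and~\ref{Thm:Global}.

In case (b) no equilibrium can be the limit, since unduloids have too much area and the cylinder has $\beta=0$. The same two theorems give the alternative. Finally, $\Bs<1$ implies $\Ss<2\pi\rs\sqrt{3/2}$, which rules out the exceptional case in Theorem~\ref{Thm:Global}(b).
\end{proof}

For $\rs<r_c$ the threshold cannot be raised, as it is the area of an equilibrium with $\beta=\Bs$. The following corollary strengthens \cite[Theorem 5.1]{LS13} and includes the critical radius.

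\begin{cor}[Instability]\label{Cor:Instability}
Let $0<\rs\le1$. Every solution of mean radius $\rs$ with $S(r_0)<2\pi\rs$ pinches off or overturns. This applies to $r_0=\rs\sqrt{1+2\varepsilon\cos x}$ for every $\varepsilon\in(0,1/2)$.
\end{cor}

\begin{proof}
Here $\Bs=0$, so we are in case (b) of Theorem~\ref{Thm:Threshold}. For the given profiles, $\rs\le1$ and concavity of the square root yield
\[
\frac{S(r_0)}{\rs}\le\int\sqrt{(1+\varepsilon\cos x)^2-\varepsilon^2\cos2x}\,dx
\le2\pi-\frac{\varepsilon^2}2\int\frac{\cos2x}{1+\varepsilon\cos x}\,dx .
\]
The last integral equals $\sum_{j\ge1}\varepsilon^{2j}\int\cos2x\,\cos^{2j}x\,dx>0$.
\end{proof}

\subsection{Perturbations With Large Slope}

We now give a condition on the initial profile that excludes overturning. For $0\le\phi\le\pi/2$ let
\[
K(\phi):=4\Big(\int_0^\phi\sqrt{w(\theta)(1-\cos\theta)}\,d\theta\Big)^2,\qquad \Ks:=K(\pi/2).
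\]
Since $\theta$ is periodic and has a zero, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{Eqn:Product}
\Lambda Q\ge\Big(\int\sqrt{w(1-\cos\theta)}\,|\theta_s|\,ds\Big)^2\ge K(\|\theta\|_\infty).
\end{equation}
Let $\mathcal U(\varepsilon,K_0)$ be the set of profiles in $h^{2+\alpha}(\Tone)$ of mean radius $\rs$ with $\Lambda\le\varepsilon$ and $\Lambda Q\le K_0$.

\begin{thm}[Exponential Stability]\label{Thm:Steep}
Let $\rs>1$.
\begin{itemize}
\item[(a)] For every $K_0<\Ks$ there is $\varepsilon>0$ such that each $r_0\in\mathcal U(\varepsilon,K_0)$ generates a global solution, which converges exponentially in every $C^n(\Tone)$ to the cylinder $\rs$.
\item[(b)] If $0<\phi<\pi/2$ and $K_0>K(\phi)$, then $\mathcal U(\varepsilon,K_0)$ contains, for every $\varepsilon>0$, a smooth profile with $\|r_x\|_\infty=\tan\phi$. Thus {\rm(a)} covers arbitrarily large slopes.
\item[(c)] If $K_0>\Ks$, then $\mathcal U(\varepsilon,K_0)$ contains, for every $\varepsilon>0$, a smooth profile whose solution overturns.
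\end{itemize}
\end{thm}

\begin{proof}
{\bf (a)} In this step $o(1)$ refers to $\varepsilon\to0$ and is uniform in $r_0$ and $t$. We have
\[
\osc r_0\le\frac12\int|\sin\theta|\,ds\le\frac12\sqrt{2\varepsilon(2\pi+\varepsilon)} .
\]
Hence $\beta(r_0)=o(1)$ and $S(r_0)\le2\pi\rs+o(1)$, so that Theorem~\ref{Thm:Threshold}(a) applies. As $\Sigma$ increases strictly on $[0,\Bs]$ from the value $2\pi\rs$, Proposition~\ref{Prop:Barrier} gives $\beta(r(t))=o(1)$. Therefore $m(t)\ge\rs-o(1)$, and $\Lambda(t)=o(1)$ by \eqref{Eqn:Basic}.

Let $C=C(\rs/2)$ be the constant of Proposition~\ref{Prop:Apriori}, and fix $\tau\in(0,1]$ with $e^{C\tau}K_0<\Ks$. For $t\le\tau$, \eqref{Eqn:A1} and \eqref{Eqn:A2} give $\Lambda Q\le e^{C\tau}(K_0+C\varepsilon^2)$. For $t\ge\tau$, \eqref{Eqn:A3} gives
\[
\Lambda(t)Q(t)\le C\tau^{-1/2}\Lambda(t)\Lambda(t-\tau)=o(1).
\]
So $\sup_t\Lambda Q<\Ks$ if $\varepsilon$ is small. By \eqref{Eqn:Product} the slope stays bounded, and the solution does not overturn.

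{\bf (b)} In this step we also allow $\phi=\pi/2$. The even solution of $w(\vartheta)\vartheta'^2=1-\cos\vartheta$ that decreases from $\vartheta(0)=\phi$ to $0$ as $|s|\to\infty$ lies in $H^1(\R)$. It satisfies
\[
\int_\R(1-\cos\vartheta)\,ds=\int_\R w(\vartheta)\vartheta'^2\,ds=\sqrt{K(\phi)} .
\]
By approximation in $H^1(\R)$, we may replace it by a function $\vartheta\in C_c^\infty(\R)$ with $0\le\vartheta\le\phi$ and $\vartheta(s)=\phi-s^4$ near $0$, for which the product of these two integrals is less than $K_0$.

An arc with tangent angle $\vartheta(s/\lambda)$ makes a step of height and width $O(\lambda)$. Complete it to a smooth $2\pi$--periodic curve by a graph whose slope and curvature are $O(\lambda)$, and translate it vertically to have mean radius $\rs$. Then
\[
\Lambda=\lambda\int_\R(1-\cos\vartheta)\,ds+O(\lambda^2),\qquad
Q=\lambda^{-1}\int_\R w(\vartheta)\vartheta'^2\,ds+O(\lambda^2).
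\]
For small $\lambda$ we get $\Lambda<\varepsilon$, $\Lambda Q<K_0$ and $\|\theta\|_\infty=\phi$.

{\bf (c)} We adapt the idea of \cite{EMP01}. Fix a curve $(x(u),r(u))$ as in (b) with $\phi=\pi/2$, parametrized by arc length, with length $L$ per period. Near $u=0$ we have $\theta=\pi/2-(u/\lambda)^4$. So $R=O(u^2)$ and $V_s(0)=24\lambda^{-4}$ by \eqref{Eqn:V}. For small $\mu>0$, the curves
\[
u\mapsto\big((1-\mu)x(u)+2\pi\mu u/L,\ r(u)+c_\mu\big)
\]
are graphs of smooth profiles in $\mathcal U(\varepsilon,K_0)$, where $c_\mu\to0$ is chosen to fix the mean radius. They converge smoothly to the given curve as $\mu\to0$.

The corresponding solutions are smooth up to $t=0$ by parabolic regularity. Lemma~\ref{Lem:Neck}, Proposition~\ref{Prop:Apriori} and Lemma~\ref{Lem:Higher} provide $\tau,\delta,C>0$, independent of $\mu$, such that $m\ge\delta$ and $|\partial_t^2\theta|\le C$ on $[0,\tau]\cap[0,t^+)$. On this interval, along the normal trajectory starting at $u=0$,
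\[
\pi/2>\theta(t)\ge\pi/2-o(1)+12\lambda^{-4}t-Ct^2\qquad\text{as }\mu\to0 .
\]
Fix $t_1\in(0,\tau]$ with $Ct_1<12\lambda^{-4}$. Then $t^+\le t_1$ for small $\mu$. Since $m\ge\delta$, the solution overturns by Theorem~\ref{Thm:Breakdown}.
\end{proof}

\begin{remark}
From $4/9\le w\le4/5$ we get $\Ks\ge\frac{64}9(\sqrt2-1)^2>6/5$ and $Q\le\frac45\int k^2ds$. Hence Theorem~\ref{Thm:Steep}(a) applies to every profile with small excess length and $\Lambda\int k^2ds\le3/2$.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lem:Higher}]
We follow the interpolation method of \cite{DKS02}. Let $y_n:=\|\partial_s^n\theta\|^2$. By \eqref{Eqn:Evolution},
\[
\partial_t\partial_s^n\theta=\partial_s^{n+1}V+\sum_{i=0}^{n-1}\partial_s^i\big(kV\,\partial_s^{n-i}\theta\big).
\]
Insert \eqref{Eqn:V}, and note that each term of $R$ contains a negative power of $r$. Integrate by parts twice in the leading term of $y_n'$, and once in the term containing $\partial_s^{n+3}\theta$. Then $y_n'+2y_{n+2}$ is a finite sum of integrals
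\[
\int c(\theta)\,r^{-j}\prod_{l=1}^p\partial_s^{i_l}\theta\,ds,\qquad 1\le i_l\le n+2,\quad j+\sum_li_l=2n+4 .
\]
Here $c$ is a trigonometric polynomial, $p\ge1$, and either $j\ge1$ or $p\ge4$. In particular, at most one factor has order $n+2$.

The length is bounded, so $y_n\le Cy_{n+2}$ by Poincar\'e's inequality. If $p=1$, the only factor is $\partial_s^n\theta$, and the integral is at most $Cy_{n+2}^{1/2}$. If $p\ge2$, apply H\"older's inequality with exponents $q_l\ge2$, taking $q_l=2$ for a factor of order $n+2$. Since $k$ has mean zero, the Gagliardo--Nirenberg inequality gives
\[
\|\partial_s^i\theta\|_{L_q}\le C\|k\|^{1-\gamma}\,y_{n+2}^{\gamma/2},\qquad \gamma=\frac{i-1/2-1/q}{n+1}.
\]
The exponents $\gamma$ add up to $2+(1-j-p/2)/(n+1)<2$, and $\|k\|^2\le9M/4$. Young's inequality yields $y_n'\le C-y_{n+2}\le C-y_n/C$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Gradient}]
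{\bf (i)} Let $A$ be the linearization of $\cH$ at $\bar r$. We claim that if $u\in H^2(\Tone)$ and $c\in\R$ satisfy $Au=c$ and $\int\bar ru\,dx=0$, then $c=0$ and $u$ is a multiple of $\bar r_x$. For a cylinder, $A=-\partial_x^2-\rs^{-2}$, and the claim follows from $1/\rs\notin\N$.

Let $\bar r$ be an unduloid with $n$ periods and a maximum at $0$. It belongs to the family $\lambda U_B((x-x_0)/\lambda)$, where $U_B$ is the graph given by \eqref{Eqn:Delaunay} with $h=1$. The pairs $(u,c)$ solving $Au=c$ on $\R$ form a three--dimensional space. The variation in the direction $(\dot\lambda,\dot B,\dot x_0)$ is such a pair, with
\[
c=-\dot\lambda/\lambda^2,\qquad u(0)=\dot\lambda(1+B)+\lambda\dot B,\qquad u_x(0)=-\dot x_0\,\bar r_{xx}(0).
\]
As $\bar r_{xx}(0)\ne0$, every pair arises in this way. Differentiating the periodicity relation gives $u(x+2\pi)-u(x)=-n(\lambda\ell)^{\cdot}\,\bar r_x(x)$. So $u$ is $2\pi$--periodic only if $(\lambda\ell)^{\cdot}=0$, and in that case $\int\bar ru\,dx=n(\lambda^3v)^{\cdot}$. If both variations vanish, then $\varrho'(B)\dot B=0$. By Lemma~\ref{Lem:Branch}, $\dot B=\dot\lambda=0$, which proves the claim.

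{\bf (ii)} Ellipticity, the claim and a compactness argument give
\[
\|u\|_{H^2}+|c|\le C\Big(\|Au-c\|_{L_2}+\Big|\int\bar ru\,dx\Big|\Big)\qquad\text{whenever }\int\bar r_xu\,dx=0 .
\]
Replace $\bar r$ by its translate nearest to $r$ in $L_2(\Tone)$, and put $u:=r-\bar r$. Then $u$ is small in $C^2$ and orthogonal to $\bar r_x$. Since the volumes agree, $\int\bar ru\,dx=-\frac12\int u^2dx$. Moreover,
\[
\|\cH(r)-\cH(\bar r)-Au\|_{L_2}\le C\|u\|_{C^2}\|u\|_{H^2}.
\]
Absorbing the quadratic terms and using Poincar\'e's inequality, we obtain
\[
\|u\|_{H^2}\le C\inf_{c\in\R}\|\cH(r)-c\|_{L_2}\le C\sqrt{D(r)} .
\]
Finally, $S(r)-S(\bar r)=\cH(\bar r)\int\bar ru\,dx+O(\|u\|_{H^1}^2)=O(\|u\|_{H^1}^2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFJM19} E.~Acerbi, N.~Fusco, V.~Julin, M.~Morini, \emph{Nonlinear stability results for the modified Mullins--Sekerka and the surface diffusion flow}, J. Differential Geom. 113 (2019), 1--53.
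\bibitem{At97} M.~Athanassenas, \emph{Volume-preserving mean curvature flow of rotationally symmetric surfaces}, Comment. Math. Helv. 72 (1997), 52--66.
\bibitem{BBW98} A.~J.~Bernoff, A.~L.~Bertozzi, T.~P.~Witelski, \emph{Axisymmetric surface diffusion: dynamics and stability of self-similar pinchoff}, J. Stat. Phys. 93 (1998), 725--776.
\bibitem{Ch03} K.-S.~Chou, \emph{A blow-up criterion for the curve shortening flow by surface diffusion}, Hokkaido Math. J. 32 (2003), 1--19.
\bibitem{DDKK24} D.~De Gennaro, A.~Diana, A.~Kubin, A.~Kubin, \emph{Stability of the surface diffusion flow and volume-preserving mean curvature flow in the flat torus}, Math. Ann. 390 (2024).
\bibitem{DKS02} G.~Dziuk, E.~Kuwert, R.~Sch\"atzle, \emph{Evolution of elastic curves in $\R^n$: existence and computation}, SIAM J. Math. Anal. 33 (2002), 1228--1245.
\bibitem{EMP01} C.~M.~Elliott, S.~Maier-Paape, \emph{Losing a graph with surface diffusion}, Hokkaido Math. J. 30 (2001), 297--305.
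\bibitem{KK18} T.~Kagaya, Y.~Kohsaka, \emph{Existence of non-convex traveling waves for surface diffusion of curves with constant contact angles}, arXiv:1810.02049.
\bibitem{Ke80} K.~Kenmotsu, \emph{Surfaces of revolution with prescribed mean curvature}, T\^ohoku Math. J. 32 (1980), 147--153.
\bibitem{KL12} H.~Koch, T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.
\bibitem{LS13} J.~LeCrone, G.~Simonett, \emph{On well-posedness, stability, and bifurcation for the axisymmetric surface diffusion flow}, SIAM J. Math. Anal. 45 (2013), 2834--2869; arXiv:1209.3998.
\bibitem{LS16} J.~LeCrone, G.~Simonett, \emph{On the flow of non-axisymmetric perturbations of cylinders via surface diffusion}, J. Differential Equations 260 (2016), 5510--5531.
\bibitem{LS20} J.~LeCrone, G.~Simonett, \emph{On quasilinear parabolic equations and continuous maximal regularity}, Evol. Equ. Control Theory 9 (2020), 61--86.
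\bibitem{Mu57} W.~W.~Mullins, \emph{Theory of thermal grooving}, J. Appl. Phys. 28 (1957), 333--339.
\bibitem{PS75} L.~E.~Payne, D.~H.~Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. 22 (1975), 273--303.
\bibitem{RW24} P.~Rybka, G.~Wheeler, \emph{A classification of solitons for the surface diffusion flow of entire graphs}, arXiv:2407.13250.
\bibitem{Si83} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.
\bibitem{Wh12} G.~Wheeler, \emph{Surface diffusion flow near spheres}, Calc. Var. Partial Differential Equations 44 (2012), 131--151.
\bibitem{Wh26} G.~Wheeler, \emph{Pinchoff by surface diffusion}, arXiv:2608.21882.
\bibitem{Ze68} T.~I.~Zelenyak, \emph{Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable}, Differential Equations 4 (1968), 17--22.
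\end{thebibliography}

\end{document}
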